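\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\Hm}{\mathcal H^{n-1}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Critical domains without gap or regularity assumptions]
{Critical domains for Dirichlet eigenvalues in a Riemannian manifold, without gap or regularity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a smooth Riemannian manifold of dimension $n\ge2$. We characterize the sets $\Omega\subset M$ which are critical for the $k$-th Dirichlet eigenvalue under volume-preserving deformations. No assumption is made on the multiplicity of $\lambda_k$ or on the boundary: $\Omega$ may be any relatively compact open or quasi-open set whose complement has positive volume. Such a set is critical if and only if $k$ is the first or the last index of its cluster and a family of eigenfunctions solves, in a weak sense, the overdetermined system of El Soufi and Ilias. Critical sets have finite perimeter, and the overdetermined condition holds almost everywhere on their reduced boundary. Every local minimizer satisfies $\lambda_k<\lambda_{k+1}$, and local maximizers do not exist.

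As an application, the optimal Dirichlet eigenvalues of a closed manifold at a given volume form a strictly increasing sequence.
\end{abstract}

\maketitle

\section{Introduction}

Beyond the first two eigenvalues of Euclidean domains, very few of the sets which minimize a Dirichlet eigenvalue $\lambda_k$ at fixed volume have been identified. Most of the available information about them comes from optimality conditions. These are delicate to derive, because $\lambda_k$ need not be differentiable where it is multiple, and because optimal sets are not known to be smooth.

El Soufi and Ilias \cite{EI} dealt with the first difficulty. They call a domain $\Omega$ \emph{critical} for $\lambda_k$ if, along every volume-preserving deformation, the product of the two one-sided derivatives of $\lambda_k$ is nonpositive. For a regular domain of a real analytic manifold, they proved \cite[Theorem 3.3]{EI} that criticality implies the existence of eigenfunctions $\phi_1,\dots,\phi_m$ such that
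\begin{equation}\label{system}
\left\{
\begin{array}{ll}
\Delta\phi_i=\lambda_k(\Omega)\,\phi_i&\text{in }\Omega,\\[2pt]
\phi_i=0&\text{on }\partial\Omega,\\[2pt]
\sum_{i=1}^m(\partial_\nu\phi_i)^2=1&\text{on }\partial\Omega .
\end{array}\right.
\end{equation}
They obtained the converse under the gap assumption
\begin{equation}\label{gap}
\lambda_{k-1}(\Omega)<\lambda_k(\Omega)\quad\text{or}\quad\lambda_k(\Omega)<\lambda_{k+1}(\Omega).
\end{equation}
They also showed \cite[Theorem 3.1]{EI} that $\lambda_k$ is simple at a local minimizer with $\lambda_{k-1}<\lambda_k$, and at a local maximizer with $\lambda_k<\lambda_{k+1}$. This approach has since been carried over to other operators and boundary conditions on smooth domains (see \cite{CGM,FW}).

The second difficulty has been addressed for \emph{global} minimizers in $\R^n$. These exist among quasi-open sets \cite{Bu,MP} and have finite perimeter \cite{Bu}. Kriventsov and Lin \cite{KL} proved that their reduced boundary is analytic and that a condition of the form \eqref{system} holds on it. These works rely on comparison with competitors, a tool which is not available at a critical point. For non-minimizing solutions, the closest result we know is that of Kriventsov and Weiss \cite{KW}, who prove rectifiability and finiteness of the measure of the free boundary for scalar, nonnegative, Lipschitz variational solutions of the Bernoulli problem.

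Our purpose is to remove from the theorems of \cite{EI} the gap assumptions, the regularity and connectedness of the domain, and the analyticity of the metric. Let $M$ be a smooth connected Riemannian manifold of dimension $n\ge2$. Let $\Omega$ be any relatively compact quasi-open set such that $\Omega$ and its complement have positive volume. We prove the following, for every $k$.

\begin{itemize}
\item $\Omega$ is critical for $\lambda_k$ \emph{if and only if} \eqref{gap} holds and \eqref{system} has a weak solution. In that case $\Omega$ has finite perimeter, and the last equation of \eqref{system} holds at almost every point of its reduced boundary (Theorem \ref{critical}).
\item If $\Omega$ is a local minimizer of $\lambda_k$, then $\lambda_k(\Omega)<\lambda_{k+1}(\Omega)$ (Theorem \ref{min}).
\item $\Omega$ is never a local maximizer of $\lambda_k$ (Theorem \ref{max}).
\end{itemize}

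Thus \eqref{gap} turns out to be a consequence of criticality. As in \cite{EI}, local extrema are tested only along smooth one-parameter deformations, so the results apply a fortiori to global minimizers. Some consequences are drawn in Section 4. We do not prove smoothness of critical sets, and we do not settle the conjecture that $\lambda_{k-1}=\lambda_k$ at Euclidean minimizers (see \cite{H}).

The guiding observation is that a deformation concentrated near one boundary point acts on the eigenspace as a form of rank one. For smooth domains, concentrated deformations are a classical way of splitting a multiple eigenvalue (see \cite[Section 2.5]{H}). The main work here is to find a suitable point on a set about which nothing is assumed. We show that the first variation identity alone forces finite perimeter, and then we blow up at a point of the reduced boundary. The tools we borrow are the frequency function of Almgren and Garofalo--Lin \cite{GL}, harmonic replacement as in \cite{AC}, and a version of Allard's constancy lemma \cite{Al}. Our covering argument was suggested by Lahti's criterion for finite perimeter \cite{La}. We prove the versions that we need.

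\section{Variation formulae for arbitrary domains}

Throughout, $(M,g)$ is a smooth connected Riemannian manifold without boundary, of dimension $n\ge2$. We write $\Delta=-\dv\nabla$ and denote volume by $|\cdot|$. By a \emph{domain} we mean a relatively compact quasi-open set $\Omega\subset M$ such that
$$|\Omega|>0\quad\text{and}\quad|M\setminus\Omega|>0.$$
Open sets are quasi-open; see \cite{HP} for this notion. The space $H^1_0(\Omega)$ is a closed subspace of $H^1(M)$, compactly embedded in $L^2$, whose elements vanish a.e. outside $\Omega$. It is stable under multiplication by smooth functions and under composition with Lipschitz functions vanishing at the origin. The Dirichlet eigenvalues are $\lambda_1\le\lambda_2\le\cdots$, and we put $\lambda_0=-\infty$.

We fix $\Omega$ and $k$, and set $\lambda=\lambda_k(\Omega)$. Let $E$ be the corresponding eigenspace and $p=\dim E$, so that
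$$\lambda_l<\lambda_{l+1}=\dots=\lambda_{l+p}<\lambda_{l+p+1},\qquad k=l+j,\quad 1\le j\le p .$$
Condition \eqref{gap} means that $j\in\{1,p\}$. The eigenvalues of a quadratic form $Q$ on $E$, relative to the $L^2$ norm, are denoted by $\sigma_1(Q)\le\dots\le\sigma_p(Q)$. A quadratic form and its polar form are given the same name. We set
$$q(u)=\int_M(|\nabla u|^2-\lambda u^2)\,v_g .$$

All vector fields are smooth and compactly supported. A \emph{deformation} of $\Omega$ is a family $\Omega_\e=f_\e(\Omega)$, where $(f_\e)$ is a smooth family of diffeomorphisms of $M$, equal to the identity outside a compact set, with $f_0=\mathrm{Id}$. Its \emph{velocity} is $X=\frac{d}{d\e}f_\e|_{\e=0}$.

For a vector field $W$ which is small in $C^1$, let $F_W(x)=\exp_xW(x)$. The value of $F_W^*g$ at $x$ is a smooth function of $(x,W(x),\nabla W(x))$. Taylor's formula therefore gives
\begin{align*}
q(u\circ F_W^{-1})&=q(u)+q'_W(u)+q''_W(u)+O(\|W\|_{C^1}^3\|u\|_{H^1}^2),\\
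|F_W(\Omega)|&=|\Omega|+V'_W+V''_W+O(\|W\|^3_{C^1}),
\end{align*}
where
\begin{equation}\label{first}
\begin{aligned}
q'_W(u)&=\int_M\Big((|\nabla u|^2-\lambda u^2)\dv W-2\langle\nabla_{\nabla u}W,\nabla u\rangle\Big)v_g,\\
V'_W&=\int_\Omega\dv W\,v_g .
\end{aligned}
\end{equation}
The integrands of $q''_W(u)$ and $V''_W$ are quadratic in $(W,\nabla W)$ with smooth coefficients, and the first is also quadratic in $(u,\nabla u)$. When $\Omega$ is regular and $u\in E$, integration by parts gives Hadamard's expressions
\begin{equation}\label{hadamard}
q'_W(u)=-\int_{\partial\Omega}\langle W,\nu\rangle(\partial_\nu u)^2,\qquad V'_W=\int_{\partial\Omega}\langle W,\nu\rangle .
\end{equation}

A vector field $X$ is called \emph{admissible} if $V'_X=0$. The velocity of a volume-preserving deformation is admissible. Conversely, since $M$ is connected and $1_\Omega$ is not a.e. constant, we can fix a field $Z_0$ with $V'_{Z_0}=1$. If $X$ and $Z$ are admissible, the implicit function theorem provides a volume-preserving deformation with velocity $X$, of the form
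\begin{equation}\label{deformation}
f_\e=F_{\e X+\e^2Z+c(\e)Z_0},\qquad c(\e)=-\e^2V''_X+O(\e^3).
\end{equation}

Let $E^\perp$ be the $L^2$-orthogonal complement of $E$ in $H^1_0(\Omega)$. The form $q$ induces an isomorphism from $E^\perp$ onto its dual, and it has index $l$ on $E^\perp$. Given $X$ and $u\in E$, let $w=w_X(u)\in E^\perp$ be the solution of $q(w,\cdot)=-q'_X(u,\cdot)$ on $E^\perp$, and put
\begin{equation}\label{second}
Q_X(u)=q''_X(u)+2q'_X(u,w)+q(w).
\end{equation}

\begin{proposition}\label{variation}
\begin{enumerate}
\item Along any deformation with velocity $X$,
$$\frac{d}{d\e}\lambda_k(\Omega_\e)\Big|_{\e=0^+}=\sigma_j(q'_X),\qquad
\frac{d}{d\e}\lambda_k(\Omega_\e)\Big|_{\e=0^-}=\sigma_{p+1-j}(q'_X).$$
\item If $X$ and $Z$ are admissible and $q'_X$ vanishes on $E$, then along \eqref{deformation},
$$\lambda_k(\Omega_\e)=\lambda+\e^2\sigma_j\big(Q_X+q'_Z-V''_X\,q'_{Z_0}\big)+o(\e^2).$$
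\end{enumerate}
\end{proposition}

\begin{proof}
The number of eigenvalues of $\Omega_\e$ below $\lambda+\tau$ is the index on $H^1_0(\Omega)$ of
$$q_{\e,\tau}(u)=q(u\circ f_\e^{-1})-\tau\|u\circ f_\e^{-1}\|_{L^2}^2 .$$
This is a smooth family of bounded forms. Write $q_{\e,0}=q+\e q'_X+\e^2q_2+O(\e^3)$. For small $(\e,\tau)$, the restriction of $q_{\e,\tau}$ to $E^\perp$ is still invertible, of index $l$. Hence the index of $q_{\e,\tau}$ is $l$ plus the index of the Schur complement
$$S_{\e,\tau}(u)=q_{\e,\tau}(u+w_{\e,\tau}),\qquad u\in E,$$
where $w_{\e,\tau}\in E^\perp$ is determined by $q_{\e,\tau}(u+w_{\e,\tau},\cdot)=0$ on $E^\perp$. With $w=w_X(u)$ and $\|u\|_{L^2}=1$, we have $w_{\e,\tau}=\e w+O(\e^2+|\tau|)$. Since $q(u,\cdot)=0$, it follows that
$$S_{\e,\tau}(u)=\e q'_X(u)+\e^2\big(q_2(u)+2q'_X(u,w)+q(w)\big)-\tau+O(|\e|^3+|\e\tau|+\tau^2).$$
Taking $\tau=t\e$ with $t\in\R$ arbitrary gives $\lambda_k(\Omega_\e)=\lambda+\sigma_j(\e q'_X)+o(\e)$, which is the first assertion. For the second, take $\tau=t\e^2$ and note that $q_2=q''_X+q'_Z-V''_Xq'_{Z_0}$ along \eqref{deformation}.
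\end{proof}

\section{Critical domains}

\subsection{Definitions and stationary families}

\begin{definition}
The domain $\Omega$ is critical for $\lambda_k$ if, for every volume-preserving deformation,
$$\frac{d}{d\e}\lambda_k(\Omega_\e)\Big|_{\e=0^+}\times\frac{d}{d\e}\lambda_k(\Omega_\e)\Big|_{\e=0^-}\le0 .$$
It is a local minimizer (resp. maximizer) if, for every such deformation, $\e\mapsto\lambda_k(\Omega_\e)$ has a local minimum (resp. maximum) at $0$.
\end{definition}

Local minimizers and local maximizers are critical. By Proposition \ref{variation}, criticality can be tested on the deformations \eqref{deformation}, and these are analytic in $\e$ when $g$ is analytic. So for regular domains of analytic manifolds we recover the notion of \cite{EI}.

\begin{definition}
A stationary family with multiplier $\beta\in\R$ is a family $\phi_1,\dots,\phi_m\in E$, not all zero, such that
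\begin{equation}\label{stationary}
\sum_{i=1}^m q'_X(\phi_i)+\beta V'_X=0\qquad\text{for every vector field }X.
\end{equation}
A weak solution of \eqref{system} is a stationary family with multiplier $1$.
\end{definition}

By \eqref{hadamard}, weak and classical solutions coincide when $\Omega$ is regular. The next lemma is the separation argument of \cite{N,EI}, applied to a subspace of $E$.

\begin{lemma}\label{separation}
Let $G\neq\{0\}$ be a subspace of $E$. Exactly one of the following holds:
\begin{itemize}
\item[(i)] $q'_X$ is positive definite on $G$ for some admissible $X$;
\item[(ii)] $G$ contains a stationary family.
\end{itemize}
\end{lemma}

\begin{proof}
The two conditions are clearly incompatible. If (i) fails, the linear space $\{q'_X|_G:V'_X=0\}$ misses the open cone of positive definite forms on $G$. Hence it is annihilated by a nonzero linear functional which is nonnegative on that cone. Such a functional can be written $Q\mapsto\sum_iQ(\phi_i)$ with $\phi_i\in G$. The linear form $X\mapsto\sum_iq'_X(\phi_i)$ vanishes on the kernel of $V'$, so it is a multiple of $V'$.
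\end{proof}

Testing the equation of $u\in E$ with $\zeta u$, where $\zeta\in C_c^\infty(M)$, gives
\begin{equation}\label{outer}
\int_M\zeta(|\nabla u|^2-\lambda u^2)=-\int_Mu\langle\nabla u,\nabla\zeta\rangle=-\frac12\int_Mu^2\Delta\zeta .
\end{equation}
In particular, Caccioppoli's inequality holds for $u$ on all small balls of $M$, whether or not they lie in $\Omega$.

\begin{lemma}\label{nonzero}
The multiplier of a stationary family is not zero.
\end{lemma}

\begin{proof}
Suppose that $\beta=0$, and let $U=(\phi_1,\dots,\phi_m)$. Consider the geodesic balls $B_r$ centered at a point $x_0$, with $r<r_0$. Here $r_0$ is small and can be chosen locally uniformly in $x_0$. Put
$$H(r)=\int_{\partial B_r}|U|^2,\qquad e(r)=\int_{B_r}|\nabla U|^2,\qquad D(r)=e(r)-\lambda\int_{B_r}|U|^2 .$$
Integrating $\dv(|U|^2r\nabla r)$ over $B_r$ gives $\int_{B_r}|U|^2\le C(rH+r^2e)$. Hence, for $r_0$ small,
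\begin{equation}\label{positive}
H+rD\ge\tfrac12(H+re).
\end{equation}
Use \eqref{outer}, and \eqref{stationary} with $X=\zeta\,r\nabla r$, for radial functions $\zeta$ tending to the indicator function of a ball. Since $\nabla(r\nabla r)=\mathrm{Id}+O(r^2)$, we obtain for a.e. $r$
$$D=\int_{\partial B_r}U\cdot\partial_rU,\qquad
D'=\frac{n-2}{r}D+2\int_{\partial B_r}|\partial_rU|^2+O(H+re).$$
Moreover $H$ is locally absolutely continuous, with $H'=\big(\frac{n-1}{r}+O(r)\big)H+2D$.

Where $H>0$, set $N=1+rD/H$. By \eqref{positive}, $N\ge\frac12(1+re/H)$. The Cauchy--Schwarz inequality then gives
$$N'=\frac{2r}{H^2}\Big(H\int_{\partial B_r}|\partial_rU|^2-D^2\Big)+O(N)\ge-CN .$$
Assume that $H(b)>0$ for some $b<r_0$, and let $(a,b]$ be a maximal interval on which $H>0$. On this interval $N$ is bounded, so $(\log H)'\le K/r$ for some $K$, and $H(r)\ge H(b)(r/b)^K$. This forces $a=0$. Thus either $U=0$ in $B_{r_0}$, or $\int_{B_r}|U|^2\ge cr^{K+1}$ for all small $r$.

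Now let $x_0$ be a point of density one of $\{U=0\}$. The inequalities of H\"older, Sobolev and Caccioppoli give
$$\int_{B_r}|U|^2\le o(1)\int_{B_{2r}}|U|^2\qquad(r\to0).$$
So $\int_{B_r}|U|^2$ decays faster than any power of $r$, and $U=0$ in $B_{r_0}(x_0)$. Density points exist because $|M\setminus\Omega|>0$. As $r_0$ is locally uniform, the set of points near which $U$ vanishes is nonempty, open and closed. Hence $U=0$, a contradiction.
\end{proof}

\subsection{The boundary of a critical domain}

Let $u\in E$ and $v=u^+$. Test the equation with $\zeta\min(v/\tau,1)$, where $\zeta\ge0$, and let $\tau\to0$. This shows that
$$\mu_v:=\lambda v-\Delta v$$
is a nonnegative distribution on $M$. Having compact support, it is a finite measure. The same holds for $v=u^-$. We fix a basis $u_1,\dots,u_p$ of $E$ and set
$$\mu=\sum_{i=1}^p\big(\mu_{u_i^+}+\mu_{u_i^-}\big).$$
In this subsection we work in a compact part of a coordinate chart. Balls are coordinate balls of small radius, and $|\cdot|$ is Lebesgue measure. Constants may depend on $\Omega$, $k$ and the chart, but not on the ball.

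\begin{lemma}\label{growth}
Let $\delta>0$. If $|B_r\setminus\Omega|\ge\delta|B_r|$, then every $u\in E$ with $\|u\|_{L^2}\le1$ satisfies
$$r^{-n}\int_{B_{2r}}\big(|\nabla u|^2+r^{-2}u^2\big)\le C_\delta\big(r^{1-n}\mu(B_{4r})\big)^2 .$$
\end{lemma}

\begin{proof}
Let $v$ be one of the functions $u_i^\pm$. For small $r$, the form $q$ is coercive on $H^1_0(B_{4r})$. Let $\bar v$ solve $\Delta\bar v=\lambda\bar v$ in $B_{4r}$, with $\bar v-v\in H^1_0(B_{4r})$. Then $(\Delta-\lambda)(\bar v-v)=\mu_v\ge0$, so $\bar v\ge v\ge0$.

The solution $\psi\in H^1_0(B_{4r})$ of $(\Delta-\lambda)\psi=1$ satisfies $0\le\psi\le Cr^2$. Therefore
$$\int_{B_{4r}}(\bar v-v)\,v_g=\int_{B_{4r}}\psi\,d\mu_v\le Cr^2\mu(B_{4r}).$$
Since $v=0$ a.e. on $B_r\setminus\Omega$, we get $\inf_{B_r}\bar v\le C_\delta r^{2-n}\mu(B_{4r})$. By Harnack's inequality, a bound of the same form holds for $\bar v$, and hence for $v$, throughout $B_{3r}$. It then holds for $|u|$, and Caccioppoli's inequality completes the proof.
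\end{proof}

Let us call a ball \emph{balanced} if $\Omega$ occupies exactly half of its measure. We shall see that a stationary family cannot be small near a balanced ball. This rests on the following version of Allard's constancy lemma \cite{Al}. Repeated indices are summed.

\begin{lemma}\label{constancy}
There is $c_n>0$ with the following property. Let $f:B_2\subset\R^n\to\{0,1\}$ have mean value $\frac12$ on $B_1$. If $\partial_af=\partial_bS^{ab}+s^a$ in the sense of distributions on $B_2$, then $\|S\|_{L^1(B_2)}+\|s\|_{L^1(B_2)}\ge c_n$.
\end{lemma}

\begin{proof}
Otherwise there are $f_i,S_i,s_i$ as above with $S_i,s_i\to0$ in $L^1$. Every weak-$*$ limit of $f_i$ has zero gradient, so $f_i\rightharpoonup\frac12$. Choose $\zeta\in C_c^\infty(B_2)$ equal to $1$ on $B_1$, and let $z_i=\zeta(f_i-\frac12)$. Then
$$\partial_az_i=\partial_b(\zeta S_i^{ab})+t_i^a,\qquad
t_i^a=\zeta s_i^a-S_i^{ab}\partial_b\zeta+(f_i-\tfrac12)\partial_a\zeta .$$
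If $\Gamma$ is the fundamental solution of $\partial_a\partial_a$, we deduce that
$$z_i=\partial_a\partial_b\Gamma*(\zeta S_i^{ab})+\partial_a\Gamma*t_i^a .$$

The last term tends to $0$ in $L^1(B_1)$. Indeed, $\nabla\Gamma$ is locally integrable and the first two terms of $t_i$ tend to $0$ in $L^1$. The third is bounded and weak-$*$ null, so its convolution with $\nabla\Gamma$ tends to $0$ pointwise and boundedly.

The term $\partial_a\partial_b\Gamma*(\zeta S_i^{ab})$ is a locally integrable function, by the identity above. Apply the Calder\'on--Zygmund weak $(1,1)$ inequality to its mollifications and pass to the limit. This shows that its modulus exceeds $\frac14$ only on a set of measure at most $C\|S_i\|_{L^1}$. These two facts contradict $|z_i|=\frac12$ on $B_1$.
\end{proof}

\begin{proposition}\label{perimeter}
If $E$ contains a stationary family, then $\Omega$ has finite perimeter.
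\end{proposition}

\begin{proof}
Let $U=(\phi_1,\dots,\phi_m)$ be the family. Its multiplier is nonzero by Lemma \ref{nonzero}. In a chart, set $Y=\sqrt{\det g}\,X$, so that $V'_X=\int_\Omega\partial_aY^a\,dx$. By \eqref{first}, the identity \eqref{stationary} takes the form
$$\partial_a1_\Omega=\partial_bS^{ab}+s^a,\qquad|S|+|s|\le C(|\nabla U|^2+|U|^2).$$
If $B_r$ is balanced and $r\le1$, Lemma \ref{constancy} gives, after rescaling, $\int_{B_{2r}}(|\nabla U|^2+|U|^2)\ge cr^n$. By Lemma \ref{growth}, it follows that
\begin{equation}\label{balanced}
\mu(B_{4r})\ge c\,r^{n-1}\qquad\text{for every small balanced ball }B_r .
\end{equation}

Now let $B=B_r(x)$ be any small ball. Let $A$ be whichever of $B\cap\Omega$ and $B\setminus\Omega$ has smaller measure. For a.e. $y\in A$, the proportion of $A$ in the ball $y+t(B-y)\subset B$ tends to $1$ as $t\to0$. This proportion is continuous in $t$, and it is at most $\frac12$ for $t=1$. So $y$ lies in a balanced ball contained in $B$.

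By Vitali's lemma, we can select among these balls a countable family $B^i$, of radii $r_i\le r$, such that the balls $4B^i$ are disjoint and the balls $20B^i$ cover almost all of $A$. Since $4B^i\subset B_{4r}(x)$, inequality \eqref{balanced} yields
$$|A|\le C\sum_ir_i^n\le Cr\sum_i\mu(4B^i)\le Cr\,\mu(B_{4r}(x)).$$
Let $\eta_r$ be a standard mollifier supported in $B_r(0)$. As $\nabla\eta_r$ has zero integral,
$$|\nabla(1_\Omega*\eta_r)(x)|\le Cr^{-n-1}|A|\le Cr^{-n}\mu(B_{4r}(x)).$$
The integral in $x$ of the right-hand side is at most $C\mu(M)$, uniformly in $r$. Thus $1_\Omega$ is locally of bounded variation. Since $\Omega$ is relatively compact, its perimeter is finite.
\end{proof}

Let $\partial^*\Omega$ be the reduced boundary of a domain of finite perimeter, and let $\omega$ be the restriction of $\Hm$ to $\partial^*\Omega$. This measure is not zero, since $1_\Omega$ is not constant. We recall De Giorgi's structure theorem (see \cite[Chapter 15]{Ma}). At $\omega$-almost every point there are normal coordinates $y$ in which, as $r\to0$, the sets $\Omega/r$ converge in $L^1_{loc}$ to $\{y_n>0\}$, and the measures $r^{1-n}\omega(r\,\cdot)$ converge weakly to the area measure $\omega_0$ of $\{y_n=0\}$.

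In such coordinates we shall use the vector fields
\begin{equation}\label{Xr}
X_r(y)=r\,h(y/r)\,\partial_n ,
\end{equation}
where $h\in C_c^\infty(B_1)$ is a fixed function with $h\ge0$ and $h(0)>0$.

\begin{proposition}\label{blowup}
Assume that $\Omega$ has finite perimeter. For $\omega$-almost every $x$ there is a linear form $\theta=\theta_x$ on $E$ such that, in the above coordinates,
\begin{equation}\label{limit}
r^{-1}u(r\,\cdot)\longrightarrow\theta(u)\,y_n^+\quad\text{strongly in }H^1_{loc}(\R^n),\text{ for all }u\in E .
\end{equation}
At any such point, every stationary family with multiplier $\beta$ satisfies
\begin{equation}\label{pointwise}
\sum_{i=1}^m\theta(\phi_i)^2=\beta .
\end{equation}
\end{proposition}

In view of \eqref{limit}, we define the outer normal derivative by $\partial_\nu u(x)=-\theta_x(u)$.

\begin{proof}
By the Lebesgue--Besicovitch theorem, for $\omega$-almost every $x$ and each $v=u_i^\pm$, there is a number $\theta_v$ such that $|\mu_v-\theta_v\omega|(B_r(x))=o(r^{n-1})$. Define $\theta$ by $\theta(u_i)=\theta_{u_i^+}-\theta_{u_i^-}$.

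We have $\mu(B_r(x))=O(r^{n-1})$, and $M\setminus\Omega$ has density $\frac12$ at $x$. So Lemma \ref{growth} shows that $\hat u_r=r^{-1}u(r\,\cdot)$ is bounded in $H^1_{loc}$. Let $\hat u$ be a weak limit point. It vanishes on $\{y_n<0\}$. The rescaled metrics converge smoothly to the Euclidean one, so passing to the limit in the measure $\lambda u-\Delta u$ gives $\partial_a\partial_a\hat u=\theta(u)\omega_0$. Thus $\hat u-\theta(u)y_n^+$ is harmonic in $\R^n$ and vanishes on a half-space. Hence $\hat u=\theta(u)y_n^+$.

By \eqref{outer} and the convergence in $L^2_{loc}$, for every $\zeta\in C_c^\infty(\R^n)$,
$$\int\zeta|\nabla\hat u_r|^2\,dy\longrightarrow\frac12\int\hat u^2\,\partial_a\partial_a\zeta\,dy=\int\zeta|\nabla\hat u|^2\,dy .$$
So the convergence is strong. Finally, \eqref{first} and \eqref{limit} give
$$r^{-n}q'_{X_r}(u)\to\theta(u)^2\int h\,d\omega_0,\qquad r^{-n}V'_{X_r}\to-\int h\,d\omega_0 ,$$
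and \eqref{pointwise} follows from \eqref{stationary}.
\end{proof}

We can now state the fact on which our three theorems rest.

\begin{corollary}\label{key}
Let $\Omega$ be critical for $\lambda_k$. Then $\Omega$ has finite perimeter and \eqref{system} has a weak solution. Moreover, for any point $x$ as in Proposition \ref{blowup}, $\ker\theta_x$ is a hyperplane of $E$, and there is an admissible field $Z$ such that $q'_Z$ is positive definite on $\ker\theta_x$. In particular,
\begin{equation}\label{almostdefinite}
\sigma_i(q'_Z)>0\qquad\text{for }2\le i\le p .
\end{equation}
\end{corollary}

\begin{proof}
By Proposition \ref{variation}, $q'_X$ is not positive definite on $E$ for any admissible $X$. Lemma \ref{separation} then provides a stationary family, and $\Omega$ has finite perimeter by Proposition \ref{perimeter}.

By Lemma \ref{nonzero} and \eqref{pointwise}, every stationary family satisfies $\sum_i\theta_x(\phi_i)^2=\beta>0$. Dividing one such family by $\sqrt\beta$ gives a weak solution. We also see that $\theta_x\ne0$ and that $\ker\theta_x$ contains no stationary family. Lemma \ref{separation}, applied to $G=\ker\theta_x$, gives $Z$ (if $p=1$, take $Z=0$). The min-max principle gives \eqref{almostdefinite}.
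\end{proof}

\subsection{Characterization of critical domains}

\begin{theorem}\label{critical}
Let $\Omega$ be any domain of $M$ and let $k\ge1$. Then $\Omega$ is critical for $\lambda_k$ if and only if both of the following conditions hold:
\begin{itemize}
\item[(a)] $\lambda_{k-1}(\Omega)<\lambda_k(\Omega)$ or $\lambda_k(\Omega)<\lambda_{k+1}(\Omega)$;
\item[(b)] the system \eqref{system} has a weak solution $\phi_1,\dots,\phi_m$.
\end{itemize}
In that case $\Omega$ has finite perimeter, and every weak solution satisfies
$$\sum_{i=1}^m(\partial_\nu\phi_i)^2=1\qquad\Hm\text{-a.e. on }\partial^*\Omega .$$
If $\Omega$ is regular, (b) means that \eqref{system} has a classical solution.
\end{theorem}

\begin{proof}
Let $\Omega$ be critical. Corollary \ref{key} and \eqref{pointwise} give (b), the finiteness of the perimeter and the pointwise identity. Suppose that (a) fails, that is, $1<j<p$. Then $j\ge2$ and $p+1-j\ge2$. By \eqref{almostdefinite} and Proposition \ref{variation}, both one-sided derivatives of $\lambda_k$ are positive along a volume-preserving deformation with velocity $Z$. This contradicts criticality.

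Conversely, assume (a) and (b), and let $X$ be the velocity of a volume-preserving deformation. By (b), $\sum_iq'_X(\phi_i)=0$, so $\sigma_1(q'_X)\le0\le\sigma_p(q'_X)$. By (a), these two numbers are the one-sided derivatives of $\lambda_k$.
\end{proof}

\subsection{Local minimizers and nonexistence of local maximizers}

\begin{theorem}\label{min}
If a domain $\Omega$ is a local minimizer of $\lambda_k$, then
$$\lambda_k(\Omega)<\lambda_{k+1}(\Omega).$$
If in addition $\lambda_{k-1}(\Omega)<\lambda_k(\Omega)$, then $\lambda_k(\Omega)$ is simple and has an eigenfunction $\phi$ with $|\partial_\nu\phi|=1$ at $\Hm$-almost every point of $\partial^*\Omega$.
\end{theorem}

\begin{proof}
The domain is critical. Let $Z$ be as in Corollary \ref{key}. Along a volume-preserving deformation with velocity $Z$, the left derivative of $\lambda_k$ is $\sigma_{p+1-j}(q'_Z)$. It is nonpositive at a local minimum, so \eqref{almostdefinite} forces $j=p$. If also $j=1$, then $p=1$, and the last assertion follows from Theorem \ref{critical}.
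\end{proof}

On a smooth domain, the second variation of a simple eigenvalue has the $H^{1/2}$ norm of the normal velocity as its principal part (see \cite{DL}, and \cite{DZ} for a multiple eigenvalue of the ball). The proof of the next theorem recovers this positivity from a single blow-up.

\begin{theorem}\label{max}
No domain of $M$ is a local maximizer of $\lambda_k$, for any $k\ge1$. More precisely, every critical domain has a volume-preserving deformation such that $\lambda_k(\Omega_\e)=\lambda_k(\Omega)+a\e^2+o(\e^2)$ with $a>0$.
\end{theorem}

\begin{proof}
Let $\Omega$ be critical. Fix $x$, $\theta=\theta_x$ and $Z$ as in Corollary \ref{key}, and let $X_r$ be given by \eqref{Xr}. These fields are bounded in $C^1$ and supported in $B_r$. By \eqref{limit}, $\|u\|^2_{H^1(B_r)}=O(r^n)$ for $u\in E$.

\smallskip
\emph{Step 1: cancelling the first variation.} The linear map $L:X\mapsto(q'_X|_E,V'_X)$ has finite rank, and $LX_r=O(r^n)$. Using a fixed linear right inverse of $L$ on its range, we find fields $R_r$ with $\|R_r\|_{C^1}=O(r^n)$ such that $Y_r=X_r+R_r$ satisfies $LY_r=0$. For fixed $u\in E$ and all $w\in H^1_0(\Omega)$, we have
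\begin{gather}
q''_{Y_r}(u)=q''_{X_r}(u)+O(r^{2n}),\qquad V''_{Y_r}=V''_{X_r}+O(r^{2n}),\label{errors}\\
|q'_{X_r}(u,w)|\le Cr^{n/2}\|w\|_{H^1(B_r)},\qquad|q'_{R_r}(u,w)|\le Cr^n\|w\|_{H^1}.\label{errors2}
\end{gather}
By \eqref{errors2}, the functionals $r^{-n/2}q'_{Y_r}(u,\cdot)$ are bounded and tend weakly to $0$. Put $w_r=w_{Y_r}(u)$. Then $r^{-n/2}w_r$ is bounded and tends weakly to $0$ in $H^1_0(\Omega)$, so that
\begin{equation}\label{corrector}
\|w_r\|_{H^1}^2=O(r^n),\qquad\|w_r\|_{L^2}^2=o(r^n).
\end{equation}
In particular, the forms $r^{-n}Q_{Y_r}$ on $E$ are bounded. Along some sequence $r\to0$, they converge to a form $Q_\infty$.

\smallskip
\emph{Step 2: the limit of the second variation.} Fix $u\in E$ and set $\hat w_r=r^{-1}w_r(r\,\cdot)$. By \eqref{corrector}, the gradients of these functions are bounded in $L^2$. The functions vanish a.e. outside $\Omega/r$, so Poincar\'e's inequality bounds them in $H^1_{loc}$. A subsequence converges weakly to a function $\hat w$, with $\nabla\hat w\in L^2(\R^n)$ and $\hat w=0$ on $\{y_n<0\}$.

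After rescaling, the metric converges smoothly to the Euclidean one, and $F_{\e X_r}$ converges smoothly in $(\e,y)$ to
$$\Phi_\e(y)=y+\e h(y)e_n .$$
The Jacobian $J=1+\e\partial_nh$ of $\Phi_\e$ is affine in $\e$. Together with \eqref{errors}, this gives
\begin{equation}\label{volume}
V''_{Y_r}=o(r^n).
\end{equation}
We now divide \eqref{second} by $r^n$ and pass to the limit. The first two terms converge, by \eqref{limit}, \eqref{errors} and \eqref{errors2}. For the third, \eqref{corrector} and weak lower semicontinuity give $\liminf r^{-n}q(w_r)\ge\int|\nabla\hat w|^2$. Hence $Q_\infty(u)$ is at least the coefficient of $\e^2$ in the Euclidean Dirichlet integral of $v\circ\Phi_\e^{-1}$, where $v=\theta(u)y_n^+ +\e\hat w$.

If $\nabla'$ denotes the gradient in $(y_1,\dots,y_{n-1})$, this integral equals
$$\int_{\{y_n>0\}}\Big(J\,\Big|\nabla'v-\frac{\e\,\partial_nv}{J}\nabla'h\Big|^2+\frac{(\partial_nv)^2}{J}\Big)dy .$$
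Expanding in $\e$, we obtain
$$Q_\infty(u)\ge\int_{\{y_n>0\}}\big|\nabla\big(\hat w-\theta(u)h\big)\big|^2dy .$$
The trace of $\hat w$ on $\{y_n=0\}$ is zero. Since $n\ge2$, the trace of $h$ on $B_1\cap\{y_n=0\}$ is not constant. The Poincar\'e and trace inequalities on the upper half of $B_1$ therefore give a constant $\kappa>0$, depending only on $h$, such that
$$Q_\infty(u)\ge\kappa\,\theta(u)^2\qquad\text{for all }u\in E .$$

\smallskip
\emph{Step 3: conclusion.} As $q'_Z$ is positive definite on $\ker\theta$, the form $\kappa\theta^2+tq'_Z$ is positive definite on $E$ for some small $t>0$. Consider the deformation \eqref{deformation} built from the admissible fields $Y_r$ and $r^ntZ$. By \eqref{volume}, the form which appears in Proposition \ref{variation}(2) is
$$Q_{Y_r}+r^nt\,q'_Z-V''_{Y_r}\,q'_{Z_0}=r^n\big(Q_\infty+tq'_Z+o(1)\big).$$
It is positive definite for $r$ small enough in our sequence. Fixing such an $r$ proves the theorem.
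\end{proof}

\begin{remark}
The assumptions $|M\setminus\Omega|>0$ and $n\ge2$ cannot be dropped. If $M$ is closed and $\Omega=M$, or if $\Omega$ is an interval of $\R$, every eigenvalue is constant along volume-preserving deformations.
\end{remark}

\section{Applications to optimal eigenvalues and to balls}

Let $M$ be closed and let $0<V<|M|$. The optimal eigenvalues of volume $V$ are
$$\Lambda_k(V)=\inf\{\lambda_k(\Omega):\Omega\subset M\text{ quasi-open},\ 0<|\Omega|\le V\}.$$

\begin{corollary}
For every closed connected manifold $M$ of dimension $n\ge2$ and every $V\in(0,|M|)$,
$$\Lambda_1(V)<\Lambda_2(V)<\Lambda_3(V)<\cdots .$$
Every minimizer has finite perimeter and carries a weak solution of \eqref{system}.
\end{corollary}

\begin{proof}
We first recall why the infimum is attained. Along a minimizing sequence, the first $k$ orthonormal eigenfunctions subconverge weakly in $H^1(M)$, strongly in $L^2$ and a.e. Let $\Omega$ be the quasi-open set where the quasi-continuous representatives of the limits do not all vanish. These limits belong to $H^1_0(\Omega)$, so $\lambda_k(\Omega)\le\Lambda_k(V)$. By Fatou's lemma, $|\Omega|\le V$.

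A minimizer is a domain and a local minimizer, so Theorems \ref{critical} and \ref{min} apply to it. If $\Lambda_k(V)=\Lambda_{k+1}(V)$, then a minimizer $\Omega$ of $\lambda_{k+1}$ also minimizes $\lambda_k$, and $\lambda_k(\Omega)=\lambda_{k+1}(\Omega)$. This contradicts Theorem \ref{min}.
\end{proof}

Theorem \ref{critical} also decides for which indices a ball is critical.

\begin{corollary}
Let $\Omega$ be a regular domain whose isometry group acts transitively on $\partial\Omega$, for instance a geodesic ball of a simply connected space form. Then $\Omega$ is critical for $\lambda_k$ exactly when $k$ is the first or the last index of its cluster.
\end{corollary}

\begin{proof}
If $\phi_1,\dots,\phi_p$ is an orthonormal basis of $E$, the function $\sum_i(\partial_\nu\phi_i)^2$ is invariant under isometries. It is therefore a constant $\beta\ge0$. By \eqref{hadamard}, the basis is a stationary family with multiplier $\beta$, and $\beta>0$ by Lemma \ref{nonzero}. So condition (b) of Theorem \ref{critical} holds for every $k$.
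\end{proof}

For example, a ball of $\R^n$ has $\lambda_2=\dots=\lambda_{n+1}$. It is critical for $\lambda_2$ and $\lambda_{n+1}$, and for none of $\lambda_3,\dots,\lambda_n$.

\end{document}
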